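\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ap}{ap}

\begin{document}

\title{Computing covariant Lyapunov vectors in Banach spaces:\\ exact rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

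\begin{abstract}
Ginelli's algorithm approximates covariant Lyapunov vectors (CLVs) by a forward run and a backward run along a trajectory. In Hilbert spaces, Noethen bounded its error from above in terms of the gaps between Lyapunov exponents.

We prove that the algorithm converges for almost every input in every real Banach space, and we determine its error. The exponential rate is found exactly, with no restriction on the ratio of the two runtimes or on the multiplicities. Up to polynomial factors, the error is the sum of two finite-time quantities that do not depend on the input. The polynomial factor of the forward run has degree $2$ in Banach spaces and $3/2$ in Hilbert spaces, apart from logarithms, and both degrees are optimal. We also give a system on a Hilbert space for which every fixed input fails along almost every trajectory.
\end{abstract}

\noindent\textbf{Keywords:} covariant Lyapunov vectors (CLVs); multiplicative ergodic theorem; Ginelli algorithm; Banach spaces; prevalence

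\tableofcontents

\section{Introduction}

\emph{Covariant Lyapunov vectors} (CLVs) attach directions to the Lyapunov exponents of a dynamical system. They are used to separate the modes of dissipative partial differential equations \cite{TYGRC} and, through transfer operators, to find coherent structures \cite{FLQ}. Their existence comes from the \emph{multiplicative ergodic theorem} (MET) of Oseledets \cite{Ose}. Its semi-invertible versions \cite{FLQ,GTQ} allow non-invertible operators on Banach spaces. This generality matters, because transfer operators are usually studied on spaces without an inner product. Quantitative information on the resulting splitting is given in \cite{QTZ} and, including nonseparable spaces, in \cite{Zai}.

A standard way to compute CLVs is \emph{Ginelli's algorithm} \cite{Gin07,Gin13}. It pushes arbitrary vectors from time $-n_1$ to time $n_2$ and then pulls combinations of them back to time $0$. Noethen proved its convergence in finite dimensions \cite{NoeFin} and in Hilbert spaces \cite{NoeHil}. The latter paper is our starting point. It shows that, for almost every input, the error in the $j$-th Oseledets space is at most
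\[
\exp\bigl(-(\min\{\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1}\}-o(1))\min\{n_1,n_2\}\bigr).
\]
It leaves open the case of Banach spaces and the subexponential prefactors, and it gives no lower bound. For the backward run alone, the rate $\lambda_{j-1}-\lambda_j$ is derived in \cite{Gin13} for simple exponents. For multiple exponents it is conjectured and tested numerically in \cite{dP}; see also \cite{dPHS}. We prove the following.

\begin{theorem*}
In the setting of \cite{GTQ}, Ginelli's algorithm converges for almost every input, whatever the real Banach space. If $\lambda_{j+1}$ is finite, the error in the $j$-th Oseledets space equals
\[
\exp\bigl(-(1+o(1))\min\{n_1(\lambda_j-\lambda_{j+1}),\,n_2(\lambda_{j-1}-\lambda_j)\}\bigr)
\]
as $n_1,n_2\to\infty$ in an arbitrary way. Up to polynomial factors, the error is the sum of two finite-time quantities determined by the trajectory.
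\end{theorem*}

The exact rate and the prefactor estimates are new for Hilbert spaces as well. Our argument works along a single trajectory and uses neither separability nor measurability.

As in \cite{NoeHil}, generic initial vectors are handled through \emph{well-separating common complements}. Noethen \cite{NoeSep} proved that these are prevalent in Hilbert spaces and conjectured the same for Banach spaces. We prove the conjecture with a sharp summability condition. Its qualitative form can also be obtained by combining the reductions in \cite{NoeSep} with Ball's plank theorem \cite{Ball}, but the prefactors require the quantitative form. We apply it twice: to the Oseledets filtration for the upper bound, and to a second sequence of subspaces for the lower bound.

Section~\ref{sec:setting} treats Grassmannians, common complements and the MET. The algorithm and the main theorem are stated in Section~\ref{sub:alg}. Sections~\ref{sub:fwd} and~\ref{sub:bwd} analyze the two runs, and Section~\ref{sub:proof} combines them. Section~\ref{sub:ex} contains the examples that show sharpness.

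\section{Setting}\label{sec:setting}

Throughout, $X$ is a real Banach space with closed unit ball $B$ and unit sphere $S$. The Euclidean norm on $\R^k$ is written $|\cdot|$.

\subsection{Grassmannians}

Let $\cG^k(X)$ be the set of closed subspaces of codimension $k$. The distance $\dd_\cG(E,Y)$ between two closed subspaces is the Hausdorff distance between $E\cap B$ and $Y\cap B$. The \emph{degree of transversality} of $W$ to $V$ is
\[
\tau(W,V):=\inf_{w\in W\cap S}\dd(w,V).
\]
We will measure errors by writing subspaces as graphs.

\begin{lemma}\label{lem:graph}
Let $\Pi$ be a bounded projection onto a finite-dimensional subspace $Y\ne\{0\}$. Let $\Delta:Y\to\ker\Pi$ be linear with $\|\Delta\|\le1/2$, and let $E=(\Id+\Delta)Y$. Then
\[
\frac{\|\Delta\|}{2(1+\|\Pi\|)}\le\dd_\cG(E,Y)\le4\|\Delta\|.
\]
\end{lemma}

\begin{proof}
For $y\in Y\cap S$, the vector $z=y+\Delta y$ has $\|z\|\le2$ and $\|\Delta y\|\le\|\Id-\Pi\|\,\dd(z,Y)$. This gives the lower bound. Put $t=\|\Delta\|$. A vector $y\in Y\cap B$ lies within $2t$ of $(y+\Delta y)/(1+t)\in E\cap B$. If $y+\Delta y\in E\cap B$, then $\|y\|\le1/(1-t)$, and $y+\Delta y$ lies within $4t$ of $(1-t)y\in Y\cap B$.
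\end{proof}

To orthonormalize in $X$ we use the Binet--Legendre inner product; see \cite{MT}. Let $W$ be a $k$-dimensional normed space with unit ball $B_W$. Give $W^*$ the inner product
\[
(\varphi,\psi)\mapsto\frac{k+2}{\operatorname{vol}B_W}\int_{B_W}\varphi\psi .
\]
We call the dual inner product on $W$ \emph{canonical} and denote its norm by $|\cdot|_W$. If $W$ is Euclidean, this is the given norm.

\begin{lemma}\label{lem:canon}
If $A:W\to W'$ is an isomorphism with $\|A\|,\|A^{-1}\|\le K$, then
\[
K^{-(k+1)}|w|_W\le|Aw|_{W'}\le K^{k+1}|w|_W .
\]
Moreover, $|\cdot|_W$ and $\|\cdot\|$ are equivalent with a constant depending only on $k$.
\end{lemma}

\begin{proof}
Identify $W$ and $W'$ through $A$, so that $K^{-1}B_W\subset B_{W'}\subset KB_W$. The averages of $\varphi^2$ over the two balls then differ by a factor of at most $K^{2k+2}$. Duality gives the first claim. For the second, take $W'$ Euclidean and use John's theorem.
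\end{proof}

\subsection{Well-separating common complements}

A Borel set in a Banach space is \emph{prevalent} if there is a Borel measure, positive and finite on some compact set, for which every translate of the set has full measure \cite{HSY,OY}. Supersets of prevalent sets are also called prevalent, and their complements are called \emph{shy}. ``Almost every'' refers to a prevalent set. Countable intersections of prevalent sets are prevalent, and in finite dimensions prevalence means full Lebesgue measure. If $F\subset X^k$ is prevalent, then so is $F\times X^m$.

Recall that $X$ has \emph{type} $q\in[1,2]$ if $\mathbb{E}\|\sum\pm z_i\|^q\le C\sum\|z_i\|^q$ for all finite families and independent random signs. Every Banach space has type $1$, Hilbert spaces have type $2$, and $\ell^q$ has type $q$. From now on we fix
\begin{equation}\label{eq:theta}
\theta:=1+1/q\ \text{ if $X$ has type $q$},\qquad\text{or}\qquad\theta:=1\ \text{ if }\dim X<\infty .
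\end{equation}
Thus $\theta=2$ is always allowed, and $\theta=3/2$ is allowed in Hilbert spaces.

We need a standard estimate for the smallest singular value $s(A)$ of a random matrix; compare \cite{SST}.

\begin{lemma}\label{lem:smallball}
Let $A$ be a random $m\times m$ matrix with a bounded density supported in a cube. Then $\PP(s(A)\le t)\le Ct$ for $t>0$, where $C$ depends only on $m$, the density bound and the side length of the cube.
\end{lemma}

\begin{proof}
If $s(A)\le t$, some column lies within $\sqrt m\,t$ of the span of the others. Once the others are fixed, this confines the column to a slab of width $2\sqrt m\,t$. Apply Fubini's theorem and sum over the columns.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $(V_n)_{n\ge1}\subset\cG^k(X)$, and let $\delta_n>0$ satisfy $\sum_n\delta_n^{1/\theta}<\infty$. Then almost every $(x_1,\dots,x_k)\in X^k$ spans a common complement $W$ of all $V_n$ such that $\tau(W,V_n)\ge\delta_n$ for all large $n$.
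\end{theorem}

The proof tests the set with a random series. This is a usual way to prove prevalence; see \cite{Aug} for related results on orbits of operators.

\begin{proof}
The set in question is Borel, since $\tau(\spn(x_1,\dots,x_k),V_n)$ is continuous on the open set of linearly independent tuples.

Suppose that $X$ has type $q$ and $\theta=1+1/q$. Put $c_n=\delta_n^{1/(q+1)}$, so that $\sum c_n^q$ and $\sum\delta_n/c_n$ are finite. Choose an Auerbach basis of $X/V_n$ and lift it to vectors $z_{n,1},\dots,z_{n,k}$ of norm at most $2$. The coordinate map $H_n:X\to\R^k$ of this basis satisfies $|H_nw|\le\sqrt k\,\dd(w,V_n)$. Let $t_{n,a,i}$ be independent and uniform on $[-1,1]$, and set
\[
\xi_i:=\sum_{n=1}^\infty c_n\sum_{a=1}^kt_{n,a,i}\,z_{n,a},\qquad i=1,\dots,k.
\]
By the type inequality, applied conditionally on the $|t_{n,a,i}|$, the series converge in $L^q$. The sums lie in a separable closed subspace, so the law of $(\xi_1,\dots,\xi_k)$ is tight.

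Fix any $(x_1,\dots,x_k)\in X^k$, and let $A_n$ be the matrix with columns $H_n(x_i+\xi_i)$. It is the sum of $c_n(t_{n,a,i})_{a,i}$ and a matrix independent of that term. By Lemma~\ref{lem:smallball},
\begin{equation}\label{eq:smallball}
\PP(s(A_n)\le t)\le Ct/c_n .
\end{equation}
Hence, almost surely, every $A_n$ is invertible, and $s(A_n)/\delta_n\to\infty$ by the Borel--Cantelli lemma. The span $W$ of the vectors $x_i+\xi_i$ is then a common complement, and
\[
\tau(W,V_n)\ge\frac{s(A_n)}{k\max_i\|x_i+\xi_i\|}\ge\delta_n\qquad\text{for large }n.
\]

If $\dim X<\infty$ and $\theta=1$, fix Euclidean coordinates on $X$. Take the $\xi_i$ independent and uniform on a cube, and let $H_n$ be a coisometry with kernel $V_n$. Then \eqref{eq:smallball} holds with $c_n=1$, and the same argument applies.
\end{proof}

The next lemma shows that the summability condition is exact.

\begin{lemma}\label{lem:nonshy}
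Let $1\le q\le2$, and let $\delta_i\ge0$ satisfy $\sum_i\delta_i^{q/(q+1)}=\infty$. Then the set $A=\{x\in\ell^q:|x_i|<\delta_i\text{ for infinitely many }i\}$ is not shy.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure carried by a compact set. We must find $a$ with $\mu(A+a)>0$. Choose $c_i>0$ with $c_i^q\ge2\int|x_i|^q\,d\mu$ and $\sum c_i^q<\infty$. Then $\mu(|x_i|\le c_i)\ge1/2$. Put $t_i=\min\{\delta_i/c_i,1\}$. H\"older's inequality
\[
\sum\delta_i^{q/(q+1)}\le\Bigl(\sum\delta_i/c_i\Bigr)^{q/(q+1)}\Bigl(\sum c_i^q\Bigr)^{1/(q+1)}
\]
shows that $\sum t_i=\infty$.

The function $f(x)=\sum_it_i\mathbf 1_{\{|x_i|\le c_i\}}$ is infinite on a set of positive $\mu$-measure. Otherwise it would be bounded on a set of measure at least $3/4$, while its integral over that set is at least $\sum t_i/4$.

Let $a\in\ell^q$ have independent coordinates $a_i$, uniform on $[-c_i,c_i]$. If $|x_i|\le c_i$, then $\PP(|x_i-a_i|<\delta_i)\ge t_i/2$. By the second Borel--Cantelli lemma, $x-a\in A$ almost surely whenever $f(x)=\infty$. Fubini's theorem completes the proof.
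\end{proof}

For $V_n=\{x\in\ell^q:x_n=0\}$ we have $\tau(\R x,V_n)=|x_n|/\|x\|$. If $\sum\delta_n^{q/(q+1)}=\infty$, apply the lemma to a sequence that is $o(\delta_n)$ and for which the sum still diverges. The conclusion of Theorem~\ref{thm:sep} then fails.

\subsection{Multiplicative ergodic theorem}

We isolate the properties of a trajectory that the proof needs. Let $(\cL_n)_{n\in\mathbb Z}$ be bounded operators on $X$, and write $\cL^{(n)}_m=\cL_{m+n-1}\cdots\cL_m$. Fix $p\ge1$, multiplicities $m_1,\dots,m_p\ge1$, and exponents
\[
\infty=\lambda_0>\lambda_1>\dots>\lambda_p>\lambda_{p+1}\ge-\infty .
\]
Put $k_j=m_1+\dots+m_j$, $k_0=0$ and $k=k_p$. Given splittings into closed subspaces
\[
X=Y_1(n)\oplus\dots\oplus Y_p(n)\oplus V_{p+1}(n),\qquad n\in\mathbb Z,
\]
define
\[
F_j(n)=Y_1(n)\oplus\dots\oplus Y_j(n),\qquad V_j(n)=Y_j(n)\oplus\dots\oplus Y_p(n)\oplus V_{p+1}(n),
\]
with $F_0(n)=\{0\}$. Let $P_j(n)$ be the projection onto $F_j(n)$ along $V_{j+1}(n)$. Set $Q_j(n)=\Id-P_j(n)$ and $\Pi_j(n)=P_j(n)-P_{j-1}(n)$.

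\begin{definition}
The trajectory $(\cL_n)$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\dim Y_j(n)=m_j$, $\cL_nY_j(n)=Y_j(n+1)$ and $\cL_nV_{p+1}(n)\subset V_{p+1}(n+1)$.
\item[(R2)] $\log\|P_j(n)\|=o(|n|)$ as $n\to\pm\infty$, for $1\le j\le p$.
\item[(R3)] Both for $m=0$ and for $m=-n$,
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log\|\cL^{(n)}_m|_{V_j(m)}\|&\le\lambda_j&&(1\le j\le p+1),\\
\liminf_{n\to\infty}\tfrac1n\log\min_{y\in F_j(m)\cap S}\|\cL^{(n)}_my\|&\ge\lambda_j&&(1\le j\le p).
\end{align*}
\item[(R4)] $\frac1n\log\|\cL^{(n)}_{-n}|_{V_{p+1}(-n)}\|\to\lambda_{p+1}$.
\end{enumerate}
\end{definition}

By (R1), the operators intertwine the projections and are injective on $F_p(n)$. By (R3), they expand $Y_j=F_j\cap V_j$ uniformly at rate $\lambda_j$.

Now let $\sigma$ be an invertible ergodic measure-preserving map of a Lebesgue probability space $(\Omega,\mathcal F,\PP)$. Let $X$ be separable, and let $\omega\mapsto\cL(\omega)$ be strongly measurable with $\log^+\|\cL\|\in L^1$. Let $\|A\|_{ic}$ be the infimum of all $r$ such that finitely many balls of radius $r$ cover $AB$. Denote by $\lambda^*$ and $\kappa^*$ the almost sure exponential growth rates of the products in $\|\cdot\|$ and in $\|\cdot\|_{ic}$. Assume $\kappa^*<\lambda^*$. The MET of Gonz\'alez-Tokman and Quas \cite{GTQ} provides $l\in\{1,2,\dots,\infty\}$ exponents $\lambda^*=\lambda_1>\lambda_2>\dots>\kappa^*$ of finite multiplicity and a measurable Oseledets splitting. If $l<\infty$, put $\lambda_{l+1}=\kappa^*$. This is also the setting of \cite{NoeHil}, without the assumption that $X$ is a Hilbert space.

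\begin{proposition}\label{prop:met}
For every finite $p\le l$ and almost every $\omega$, the trajectory $\cL_n=\cL(\sigma^n\omega)$ is regular with respect to the Oseledets splitting.
\end{proposition}

\begin{proof}
(R1) and (R2) are part of the theorem in \cite{GTQ}. The uniform estimates (R3) come from its proof and are collected, for Banach spaces, in \cite[Section~2.2]{NoeHil}. If $p<l$, then (R4) follows from (R3) for $p+1$, because $Y_{p+1}\subset V_{p+1}$. Let $p=l$. Since $P_p(-n)$ has finite rank,
\[
\|\cL^{(n)}_{-n}\|_{ic}\le\|\cL^{(n)}_{-n}|_{V_{p+1}(-n)}\|\,\|Q_p(-n)\|.
\]
Kingman's theorem, applied over $\sigma^{-1}$, shows that the left side has exponential rate $\kappa^*$. Now (R2) and (R3) give (R4).
\end{proof}

\section{Computing covariant Lyapunov vectors}

Fix a regular trajectory on an arbitrary real Banach space $X$. The CLVs at time $0$ are normalized basis vectors of the spaces $Y_j(0)$, so these spaces are what we have to approximate.

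\subsection{Ginelli algorithm}\label{sub:alg}

The input consists of a tuple $x=(x_1,\dots,x_k)\in X^k$ and an invertible upper triangular matrix $R=(r_{ai})\in\R^{k\times k}$. Following \cite{Gin07,NoeHil}, for runtimes $n_1,n_2\ge1$ we perform these steps.
\begin{enumerate}
\item Compute $x_i^1=\cL^{(n_1)}_{-n_1}x_i$.
\item Compute $x_i^2=\cL^{(n_2)}_0x_i^1$.
\item Choose a basis $u_1,\dots,u_k$ with $\spn(u_1,\dots,u_i)=\spn(x^2_1,\dots,x^2_i)$ for all $i$.
\item Form $y_i=\sum_{a\le i}r_{ai}u_a$.
\item Take the preimages of $y_1,\dots,y_k$ under $\cL^{(n_2)}_0$ in $\spn(x_1^1,\dots,x_k^1)$.
\item Scale these preimages to norm one.
\end{enumerate}
A rule for step 3 is an \emph{admissible normalization} if it does not depend on $R$ and there is a constant $K$, independent of $n_1$ and $n_2$, such that
\begin{equation}\label{eq:adm}
K^{-1}|c|\le\Bigl\|\sum_ac_au_a\Bigr\|\le K|c|\qquad(c\in\R^k).
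\end{equation}
For example, one may take unit vectors $u_i$ at distance at least $1/2$ from the span of their predecessors. The \emph{canonical normalization} is the Gram--Schmidt procedure for the canonical inner product of $\spn(x_1^2,\dots,x_k^2)$. It is admissible by Lemma~\ref{lem:canon}. In a Hilbert space it gives exactly the algorithm of \cite{NoeHil}.

Let $E_j(n_1,n_2)$ be the span of the output vectors with indices $k_{j-1}<i\le k_j$. The error is
\[
D_j(n_1,n_2):=\dd_\cG\bigl(E_j(n_1,n_2),Y_j(0)\bigr).
\]
We compare it with two quantities that do not involve the input. Write $\cM_n$ for the inverse of $\cL^{(n)}_0:F_p(0)\to F_p(n)$, and define
\begin{align*}
\alpha_j(n)&:=\sup\Bigl\{\frac{\|Q_j(0)\cL^{(n)}_{-n}w\|}{\|\Pi_j(0)\cL^{(n)}_{-n}w\|}:\ w\in V_j(-n),\ 0<\|w\|\le2\,\dd(w,V_{j+1}(-n))\Bigr\},\\
\beta_j(n)&:=\sup\Bigl\{\frac{\|P_{j-1}(0)\cM_nw\|}{\|\Pi_j(0)\cM_nw\|}:\ w\in F_j(n),\ 0<\|w\|\le2\,\dd(w,F_{j-1}(n))\Bigr\}.
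\end{align*}
Each measures how narrow a cone of fixed opening has become around $Y_j(0)$ after $n$ steps. Note that $\beta_1=0$. Lemmas~\ref{lem:alpha} and~\ref{lem:beta} will show that
\begin{equation}\label{eq:rates}
\tfrac1n\log\alpha_j(n)\to-(\lambda_j-\lambda_{j+1}),\qquad\tfrac1n\log\beta_j(n)\to-(\lambda_{j-1}-\lambda_j).
\end{equation}
Put $\rho(n):=n\log^2(n+1)$, and recall $\theta$ from \eqref{eq:theta}.

\begin{theorem}[Error of Ginelli's algorithm]\label{thm:main}
Fix a regular trajectory and an admissible normalization. For almost every $x\in X^k$ and, given $x$, for almost every $R$, the algorithm is well defined, and there are $C$ and $N$ such that
\begin{equation}\label{eq:main}
\frac1C\Bigl(\frac{\alpha_j(n_1)}{\rho(n_1)^\theta}+\frac{\beta_j(n_2)}{h}\Bigr)\le D_j(n_1,n_2)\le C\Bigl(\rho(n_1)^\theta\alpha_j(n_1)+\beta_j(n_2)\Bigr)
\end{equation}
for all $j\le p$ and $n_1,n_2\ge N$. Here one may take
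\begin{enumerate}
\item[(i)] $h=\rho(n_1)\rho(n_2)$ in all cases;
\item[(ii)] $h=e^{\varepsilon n_2}$ for any $\varepsilon>0$, if the normalization is canonical (then $C$ and $N$ depend on $\varepsilon$);
\item[(iii)] $h=\rho(n_2)$, if the normalization is canonical and $m_1=\dots=m_j=1$.
\end{enumerate}
The upper bound holds for every invertible $R$.
\end{theorem}

\begin{corollary}[Exact rate]\label{cor:rate}
For the inputs of Theorem~\ref{thm:main},
\begin{equation}\label{eq:noethen}
\lim_{N\to\infty}\sup_{n_1,n_2\ge N}\frac{\log D_j(n_1,n_2)}{\min\{n_1,n_2\}}=-\min\{\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1}\}.
\end{equation}
If the normalization is canonical and $\lambda_{j+1}>-\infty$, then
\begin{equation}\label{eq:exact}
\lim_{\min\{n_1,n_2\}\to\infty}\frac{\log D_j(n_1,n_2)}{\min\{n_1(\lambda_j-\lambda_{j+1}),\,n_2(\lambda_{j-1}-\lambda_j)\}}=-1 .
\end{equation}
\end{corollary}

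By Proposition~\ref{prop:met}, both results apply to almost every trajectory in the setting of \cite{GTQ}. The main theorem of \cite{NoeHil} is the inequality ``$\le$'' in \eqref{eq:noethen} for Hilbert spaces.

In the proofs, $C$ and $c$ are positive constants that may depend on the trajectory, the normalization and the input, but not on $n_1$ or $n_2$.

\subsection{Forward-time estimates}\label{sub:fwd}

We begin with a lemma on a single pair of maps, which will serve for both runs. Let $Z$ be a Banach space and $V\in\cG^m(Z)$ with $m\ge1$. Let $A,T:Z\to X$ be bounded linear maps with $\ker A=V$. For $w\notin V$ put $r(w)=\|Tw\|/\|Aw\|$, and define the \emph{aperture}
\[
\ap:=\sup\{r(w):0<\|w\|\le2\,\dd(w,V)\}.
\]
For a complement $E$ of $V$ in $Z$, put $r(E)=\max_{w\in E\cap S}r(w)$, where $S$ is the unit sphere of $Z$.

\begin{lemma}\label{lem:ap}
\begin{enumerate}
\item[(a)] $\dfrac{\|T|_V\|}{3\|A\|}\le\ap\le\dfrac{2\|T\|}{\inf\{\|Aw\|:\dd(w,V)=1\}}$.
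\item[(b)] Every complement $E$ of $V$ satisfies $r(E)\le6\ap/\tau(E,V)$.
\item[(c)] There is $U\in\cG^m(Z)$ such that every complement $E$ of $V$ satisfies $r(E)\ge\tau(E,U)\ap/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (a) is immediate. Let $\dd(w,V)=1$, and choose $w_0\in w+V$ with $\|w_0\|\le3/2$. If $v\in V$ and $\|v\|\le1/2$, then $w_0+v$ and $w_0-v$ both belong to the cone defining $\ap$, and $A$ maps both to $Aw$. Subtracting their images under $T$ gives $\|Tv\|\le\ap\|Aw\|$. Hence
\[
\|T|_V\|\le2\ap\|Aw\|=2\ap\|Aw_0\|\le3\ap\|A\|,
\]
which proves (a). If in addition $w\in E$, then $\|w-w_0\|\le5/(2\tau)$, where $\tau=\tau(E,V)\le1$. Therefore
\[
\|Tw\|\le\|Tw_0\|+\|T|_V\|\,\|w-w_0\|\le(1+5/\tau)\ap\|Aw\|.
\]
This proves (b).

For (c) we may assume $\ap>0$. Choose a unit vector $w_0$ with $\dd(w_0,V)\ge1/2$ and $r(w_0)\ge\ap/2$. Choose $\psi\in X^*$ of norm one with $\psi(Tw_0)=\|Tw_0\|$. Set
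\[
Z_0=\R w_0\oplus V,\qquad U=\{w\in Z_0:\psi(Tw)=0\}.
\]
These subspaces have codimensions $m-1$ and $m$ in $Z$. In particular, $E\cap Z_0$ contains a unit vector $w$. Write $w=sw_0+v=tw_0+u$ with $v\in V$ and $u\in U$. Then $|s|\le2$ and $|t|\ge\dd(w,U)\ge\tau(E,U)$. It follows that $\|Aw\|\le2\|Aw_0\|$ and $\|Tw\|\ge\tau(E,U)\|Tw_0\|$, which gives (c).
\end{proof}

The number $\alpha_j(n)$ is the aperture for
\begin{equation}\label{eq:fwddata}
Z=V_j(-n),\quad V=V_{j+1}(-n),\quad A=\Pi_j(0)\cL^{(n)}_{-n},\quad T=Q_j(0)\cL^{(n)}_{-n}.
\end{equation}

\begin{lemma}\label{lem:alpha}
The first limit in \eqref{eq:rates} holds.
\end{lemma}

\begin{proof}
Write $\cL=\cL^{(n)}_{-n}$. For $w\in V_j(-n)$ we have $\|\Pi_j(-n)w\|\ge\dd(w,V_{j+1}(-n))$. So Lemma~\ref{lem:ap}(a) yields
\begin{equation}\label{eq:alphabounds}
\frac{\|\cL|_{V_{j+1}(-n)}\|}{3\|\Pi_j(-n)\|\,\|\cL|_{Y_j(-n)}\|}\le\alpha_j(n)\le\frac{2\|Q_j(-n)\|\,\|\cL|_{V_{j+1}(-n)}\|}{\min_{y\in Y_j(-n)\cap S}\|\cL y\|}.
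\end{equation}
By (R2) and (R3), both denominators have exponential rate $\lambda_j$. Both numerators have rate $\lambda_{j+1}$. For $j<p$ this follows from (R3) and $Y_{j+1}\subset V_{j+1}$, and for $j=p$ from (R4).
\end{proof}

Let $W_j=\spn(x_1,\dots,x_{k_j})$. If $W_j$ is a complement of $V_{j+1}(-n)$, then $P_j(0)\cL^{(n)}_{-n}$ maps $W_j$ isomorphically onto $F_j(0)$. Thus
\[
\cL^{(n)}_{-n}W_j=(\Id+\Gamma_j(n))F_j(0)
\]
for a linear map $\Gamma_j(n):F_j(0)\to V_{j+1}(0)$. For $j=p$, the same property makes every $\cL^{(n+m)}_{-n}$ injective on $W_p$, so the algorithm is well defined. Put
\[
\eta=\eta(n_1,n_2):=\max_{j\le p}\ \sup\bigl\{\|Q_j(n_2)w\|:w\in(\cL^{(n_1+n_2)}_{-n_1}W_j)\cap S\bigr\},
\]
and fix $0<\gamma<\min_{1\le j\le p}(\lambda_j-\lambda_{j+1})$.

\begin{lemma}\label{lem:fwd}
For almost every $x\in X^k$, each $W_j$ is a common complement of the spaces $V_{j+1}(-n)$, $n\ge1$. Moreover, for large $n_1$ and all $n_2$,
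\begin{gather}
\frac{\alpha_j(n_1)}{4\rho(n_1)^\theta}\le\|\Gamma_j(n_1)|_{Y_j(0)}\|\le6\rho(n_1)^\theta\alpha_j(n_1),\label{eq:gamma}\\
\|\Gamma_j(n_1)\|\le e^{-\gamma n_1},\qquad\eta(n_1,n_2)\le Ce^{-\gamma(n_1+n_2)}.\label{eq:eta}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_{j,n}$ be the subspace given by Lemma~\ref{lem:ap}(c) for the data \eqref{eq:fwddata}. It has codimension $k_j$ in $X$ and does not depend on $x$. Apply Theorem~\ref{thm:sep} with $\delta_n=\rho(n)^{-\theta}$ to the $2p$ sequences $(V_{j+1}(-n))_n$ and $(U_{j,n})_n$. For almost every $x$ we obtain common complements $W_j$ with
\begin{equation}\label{eq:trans}
\tau(W_j,V_{j+1}(-n))\ge\rho(n)^{-\theta}
\end{equation}
and $\tau(W_j,U_{j,n})\ge\rho(n)^{-\theta}$ for all large $n$.

The space $E=W_j\cap V_j(-n)$ is a complement of $V_{j+1}(-n)$ in $V_j(-n)$. Its image under $\cL^{(n)}_{-n}$ is $(\Id+\Gamma_j(n))Y_j(0)$, so $r(E)=\|\Gamma_j(n)|_{Y_j(0)}\|$. Since $E\subset W_j$, both transversality bounds pass to $E$. Parts (b) and (c) of Lemma~\ref{lem:ap} now give \eqref{eq:gamma}.

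For a unit vector $w\in W_j$ we have $\|P_j(-n)w\|\ge\tau(W_j,V_{j+1}(-n))$. Therefore
\[
\|\Gamma_j(n)\|\le\frac{\|Q_j(-n)\|\,\|\cL^{(n)}_{-n}|_{V_{j+1}(-n)}\|}{\tau(W_j,V_{j+1}(-n))\min_{y\in F_j(-n)\cap S}\|\cL^{(n)}_{-n}y\|},
\]
which is at most $e^{-\gamma n}$ for large $n$. Finally, on $\cL^{(n_1+n_2)}_{-n_1}W_j$ we have
\[
Q_j(n_2)=\cL^{(n_2)}_0\,\Gamma_j(n_1)\,\cM_{n_2}P_j(n_2).
\]
The bound on $\eta$ follows from (R2) and (R3).
\end{proof}

\subsection{Backward-time estimates}\label{sub:bwd}

The number $\beta_j(n)$ is the aperture for
\begin{equation}\label{eq:bwddata}
Z=F_j(n),\quad V=F_{j-1}(n),\quad A=\Pi_j(0)\cM_n,\quad T=P_{j-1}(0)\cM_n.
\end{equation}

\begin{lemma}\label{lem:beta}
The second limit in \eqref{eq:rates} holds.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. Let $j\ge2$. By (R3), $\|\cM_n|_{F_i(n)}\|\le e^{-n\lambda_i+o(n)}$, and $\|\cM_ny\|\ge e^{-n\lambda_i-o(n)}\|y\|$ uniformly in $y\in Y_i(n)$. Since $T=\cM_nP_{j-1}(n)$ and $A=\cM_n\Pi_j(n)$, (R2) shows that both numerators in Lemma~\ref{lem:ap}(a) have rate $-\lambda_{j-1}$ and both denominators have rate $-\lambda_j$.
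\end{proof}

Fix $x$ as in Lemma~\ref{lem:fwd}. Define $J:\R^k\to X$ by $Jc=\sum_ac_au_a$, and regard $\R^{k_j}$ as the span of the first $k_j$ coordinates. Set
\[
\Phi_j:=P_j(n_2)J|_{\R^{k_j}}:\R^{k_j}\to F_j(n_2).
\]
The next lemma moves the basis from step 3 into the Oseledets flag. Nothing in it depends on $R$.

\begin{lemma}\label{lem:frame}
For large $n_1,n_2$ there is an isomorphism $\tilde J:\R^k\to F_p(n_2)$ such that, for all $j$,
\[
\tilde J\R^{k_j}=F_j(n_2),\qquad\|\tilde J-J\|\le C\eta,\qquad\|\Phi_j-\tilde J|_{\R^{k_j}}\|\le C\eta .
\]
The maps $\tilde J$ and $\Phi_j$ satisfy the bounds \eqref{eq:adm} with $2K$ in place of $K$. For the canonical normalization, $\tilde J$ can be chosen as an isometry for the canonical inner product of $F_p(n_2)$.
\end{lemma}

\begin{proof}
Since $J\R^{k_j}=\cL^{(n_1+n_2)}_{-n_1}W_j$, we have $\|\Phi_j-J|_{\R^{k_j}}\|\le K\eta$. For $k_{j-1}<a\le k_j$, put $f_a=P_j(n_2)u_a\in F_j(n_2)$. Then $\|f_a-u_a\|\le K\eta$. For small $\eta$, the map $\tilde Jc=\sum c_af_a$ has all the stated properties except possibly the last; the equality $\tilde J\R^{k_j}=F_j(n_2)$ follows by counting dimensions.

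The isomorphism $u_a\mapsto f_a$ from $J\R^k$ to $F_p(n_2)$ and its inverse have norm at most $1+C\eta$. If $(u_a)$ is orthonormal for the canonical inner product, Lemma~\ref{lem:canon} shows that the Gram matrix of $(f_a)$ is $\Id+O(\eta)$. Orthonormalizing $(f_a)$ by Gram--Schmidt preserves the flag and moves each vector by $O(\eta)$.
\end{proof}

Let $Z_j(R)\subset\R^{k_j}$ be the span of the columns of $R$ with indices $k_{j-1}<i\le k_j$. It is a complement of $\R^{k_{j-1}}$ in $\R^{k_j}$. For $j\ge2$, let $R''$ be the $j$-th diagonal block of $R$, and let $R'$ be the $k_{j-1}\times m_j$ block above it. Then
\[
Z_j(R)=\{(M\xi,\xi):\xi\in\R^{m_j}\},\qquad M:=R'(R'')^{-1}.
\]

\begin{lemma}\label{lem:R}
Let $j\ge2$, and let $\mathcal K$ be a compact set of invertible upper triangular matrices. There is $C$ such that
\[
\operatorname{Leb}\{R\in\mathcal K:\tau(Z_j(R),U')\le t\}\le Ct
\]
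for all $t>0$ and all subspaces $U'\subset\R^{k_j}$ of codimension $m_j$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal K$ has positive measure. Let $R$ be uniform on $\mathcal K$. Changing variables from $R'$ to $M$ shows that $M$ has a bounded density of bounded support. Let $G$ be an independent $m_j\times m_j$ matrix, uniform on a small cube around the identity. The matrix $\hat M=\binom{MG}{G}$ has column space $Z_j(R)$ and again has a bounded density of bounded support. Let $H:\R^{k_j}\to\R^{m_j}$ be a coisometry with kernel $U'$. The density and the support of $H\hat M$ are bounded independently of $U'$. Since $s(H\hat M)\le\|\hat M\|\,\tau(Z_j(R),U')$, the claim follows from Lemma~\ref{lem:smallball}.
\end{proof}

Put $\hat W_j:=\Phi_jZ_j(R)$. This is the projection to $F_j(n_2)$ of the span of the $j$-th block of vectors from step 4.

\begin{lemma}\label{lem:bwd}
For every invertible $R$ and large $n_1,n_2$, there is a linear map $\Theta_j:Y_j(0)\to F_{j-1}(0)$ with
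\[
\cM_{n_2}\hat W_j=(\Id+\Theta_j)Y_j(0),\qquad\|\Theta_j\|\le C\beta_j(n_2).
\]
For almost every $R$ and large $n_1,n_2$, we also have $\|\Theta_j\|\ge c\,\beta_j(n_2)/h$, with $h$ as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For $j=1$ take $\Theta_1=0$. Let $j\ge2$ and write $n=n_2$. For a unit vector $z\in Z_j(R)$, Lemma~\ref{lem:frame} gives $\|\Phi_jz\|\le2K$ and
\[
\dd(\Phi_jz,F_{j-1}(n))\ge(2K)^{-1}\dd(z,\R^{k_{j-1}})-C\eta\ge c .
\]
Thus $\hat W_j$ is a complement of $F_{j-1}(n)$ in $F_j(n)$ whose degree of transversality is bounded below. Hence $\Theta_j$ exists, and $\|\Theta_j\|=r(\hat W_j)$ for the data \eqref{eq:bwddata}. The upper bound follows from Lemma~\ref{lem:ap}(b). Part (c) of that lemma provides $U_n\subset F_j(n)$ of codimension $m_j$, depending only on the trajectory, with
\begin{equation}\label{eq:thetalow}
\|\Theta_j\|\ge\tau(\hat W_j,U_n)\,\beta_j(n)/4 .
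\end{equation}

\emph{Case (i).} We have $\tau(\hat W_j,U_n)\ge(2K)^{-2}\tau(Z_j(R),\Phi_j^{-1}U_n)$, and $\Phi_j^{-1}U_n$ does not depend on $R$. The numbers $1/(\rho(n_1)\rho(n_2))$ are summable over all pairs $(n_1,n_2)$. Apply Lemma~\ref{lem:R} and the Borel--Cantelli lemma, and exhaust the invertible matrices by compact sets. For almost every $R$ we obtain
\[
\tau(Z_j(R),\Phi_j^{-1}U_n)\ge\frac1{\rho(n_1)\rho(n_2)}
\]
for all but finitely many of the pairs under consideration. Now use \eqref{eq:thetalow}.

\emph{Case (iii).} Choose $\tilde J$ isometric. An orthonormal basis adapted to a complete flag is unique up to signs. So for each $n$ there are only $2^j$ possibilities for $\tilde J|_{\R^j}$, whatever the value of $n_1$. By Lemma~\ref{lem:R} and the Borel--Cantelli lemma, almost every $R$ satisfies $\tau(Z_j(R),\tilde J^{-1}U_n)\ge1/\rho(n)$ for all large $n$ and all these possibilities. Consequently,
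\[
\tau(\hat W_j,U_n)\ge c/\rho(n)-C\eta .
\]
By \eqref{eq:eta} the last term is negligible, uniformly in $n_1$, and \eqref{eq:thetalow} applies.

\emph{Case (ii).} Again choose $\tilde J$ isometric. It may now rotate within the blocks as $n_1$ varies, so we use a quantity that is invariant under these rotations. Work with the canonical inner product of $F_p(n)$. Let $O_i$ be the orthogonal complement of $F_{i-1}(n)$ in $F_i(n)$, and let $\pi$ be the orthogonal projection onto $O_{j-1}$. Let $\nu_n$ be the operator norm of
\[
\pi P_{j-1}(n):O_j\to O_{j-1}.
\]
This number depends on neither the input nor $n_1$.

Let $M^\circ$ consist of the last $m_{j-1}$ rows of $M$, and let $\|M^\circ\|$ be its Euclidean operator norm. The set of real numbers lying within $n^{-2}$ of $\nu_n$ for infinitely many $n$ is a null set. Its preimage under $M^\circ\mapsto\|M^\circ\|$ is null by polar coordinates. Hence almost every $R$ satisfies
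\[
\bigl|\,\|M^\circ\|-\nu_n\bigr|\ge n^{-2}\qquad\text{for all large }n.
\]
The map $\tilde J$ sends the $i$-th block of coordinates isometrically onto $O_i$. Therefore
\[
\xi\mapsto\pi P_{j-1}(n)\tilde J(M\xi,\xi)=\pi\tilde J(M\xi,0)+\pi P_{j-1}(n)\tilde J(0,\xi)
\]
is a sum of two operators of norms $\|M^\circ\|$ and $\nu_n$. Its norm is thus at least $n^{-2}$. Since $\pi$ vanishes on $F_{j-2}(n)$, we have $\pi P_{j-1}(n)=\pi\Pi_{j-1}(n)$. So there is a unit vector $\xi$ for which $w=\Phi_j(M\xi,\xi)\in\hat W_j$ satisfies $\|w\|\le C$ and
\[
\|\Pi_{j-1}(n)w\|\ge cn^{-2}-C\|\Pi_{j-1}(n)\|\,\eta\ge cn^{-2}/2 .
\]
The last step holds for large $n$, uniformly in large $n_1$, by (R2) and \eqref{eq:eta}. Using (R2) and (R3), we conclude that
\[
\|\Theta_j\|\ge r(w)\ge\frac{\|\cM_n\Pi_{j-1}(n)w\|}{\|\Pi_{j-1}(0)\|\,\|\cM_n\Pi_j(n)w\|}\ge e^{-n(\lambda_{j-1}-\lambda_j)-o(n)},
\]
where $o(n)$ does not depend on $n_1$. By Lemma~\ref{lem:beta}, the right side is at least $e^{-\varepsilon n}\beta_j(n)$ for large $n$.
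\end{proof}

\subsection{Convergence proof}\label{sub:proof}

It remains to show that the errors of the two runs cannot cancel. The reason is that they lie in complementary parts of the splitting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x$ as in Lemma~\ref{lem:fwd} and $R$ as in Lemma~\ref{lem:bwd}. Write $E_j=E_j(n_1,n_2)$ and $\Gamma_j=\Gamma_j(n_1)$. By construction,
\[
E_j\subset\cL^{(n_1)}_{-n_1}W_j=(\Id+\Gamma_j)F_j(0),\qquad\cL^{(n_2)}_0E_j=JZ_j(R).
\]
Applying $P_j(n_2)$ to the second relation gives $P_j(0)E_j=\cM_{n_2}\hat W_j$. Hence
\[
E_j=(\Id+\Gamma_j)(\Id+\Theta_j)Y_j(0)=(\Id+\Delta)Y_j(0),\qquad\Delta:=\Theta_j+\Gamma_j|_{Y_j(0)}+\Gamma_j\Theta_j .
\]
The map $\Delta$ takes values in $F_{j-1}(0)\oplus V_{j+1}(0)=\ker\Pi_j(0)$. We can recover its two parts from
\[
\Theta_j=P_{j-1}(0)\Delta,\qquad\Gamma_j|_{Y_j(0)}=Q_j(0)\Delta-\Gamma_j\Theta_j .
\]
Since $\|\Gamma_j\|\le1$, the norm $\|\Delta\|$ is comparable to $\|\Theta_j\|+\|\Gamma_j|_{Y_j(0)}\|$, with constants depending only on the projections at time $0$. This sum tends to zero as $n_1,n_2\to\infty$. By Lemma~\ref{lem:graph},
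\[
c\bigl(\|\Gamma_j|_{Y_j(0)}\|+\|\Theta_j\|\bigr)\le D_j(n_1,n_2)\le C\bigl(\|\Gamma_j|_{Y_j(0)}\|+\|\Theta_j\|\bigr).
\]
Inserting \eqref{eq:gamma} and Lemma~\ref{lem:bwd} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Insert \eqref{eq:rates} into \eqref{eq:main}. The upper bound gives ``$\le$'' in \eqref{eq:noethen}, and the lower bound (i) along $n_1=n_2$ gives ``$\ge$''. For \eqref{eq:exact}, put $a=\lambda_j-\lambda_{j+1}$ and $b=\lambda_{j-1}-\lambda_j$. By (ii), for every $\varepsilon>0$ and large $n_1,n_2$,
\[
e^{-(1+\varepsilon)an_1}+e^{-(1+\varepsilon)bn_2}\le D_j(n_1,n_2)\le e^{-(1-\varepsilon)an_1}+e^{-(1-\varepsilon)bn_2},
\]
where the terms containing $b$ are absent if $j=1$. Take logarithms and let $\varepsilon\to0$.
\end{proof}

\subsection{Sharpness}\label{sub:ex}

In all examples, $\omega=(\omega_n)_{n\in\mathbb Z}$ is an i.i.d.\ sequence, $\sigma$ is the shift, and
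\[
\cL(\omega)=G(\omega_1)\Lambda G(\omega_0)^{-1},\qquad\text{so that}\qquad\cL^{(n)}_m=G(\omega_{m+n})\Lambda^nG(\omega_m)^{-1}.
\]
They all satisfy the assumptions of \cite{GTQ}. The normalization is canonical.

For the first two, let $X=\ell^q$ with $1\le q\le2$, so that $\theta=1+1/q$. Let $\PP(\omega_0=i)$ be proportional to $1/(i\log^2i)$ for $i\ge3$.
\begin{enumerate}
\item[(A)] $G(i)$ exchanges the coordinates $1$ and $i$, and $\Lambda=\diag(1,e^{-1},e^{-1},\dots)$.
\item[(B)] $G(i)$ exchanges the coordinates $2$ and $i$, and $\Lambda=\diag(1,e^{-1},0,0,\dots)$.
\end{enumerate}
We take $p=k=1$. In both cases $\lambda_1=0$, $\lambda_2=-1$ and $\alpha_1(n)=(2^q-1)^{1/q}e^{-n}$. The error $D_1(n)$ depends only on $n=n_1$. For the input $x\in\ell^q$, with coordinates $x_i$, we have
\begin{equation}\label{eq:AB}
\|\Gamma_1(n)\|=e^{-n}\frac{(\|x\|^q-|x_{\omega_{-n}}|^q)^{1/q}}{|x_{\omega_{-n}}|}\ \text{ in (A)},\qquad
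\|\Gamma_1(n)\|=e^{-n}\frac{|x_{\omega_{-n}}|}{|x_1|}\ \text{ in (B)}.
\end{equation}
The normalized output has distance $\|\Gamma_1\|/(1+\|\Gamma_1\|^q)^{1/q}$ from $Y_1(0)$, which is a lower bound for $D_1$.

\begin{proposition}[The exponent $\theta$ is optimal]
Let $0<\theta'<\theta$. For almost every $\omega$ there is a non-shy set of inputs for which, for infinitely many $n$,
\[
D_1(n)\ge c\,n^{\theta'}\alpha_1(n)\ \text{ in (A)},\qquad D_1(n)\le Cn^{-\theta'}\alpha_1(n)\ \text{ in (B)}.
\]
\end{proposition}

\begin{proof}
Let $d_n$ be the number of distinct values among $\omega_{-1},\dots,\omega_{-n}$. Each of these variables exceeds $n^2$ with probability at least $c/\log n$. The probability that two of them take the same value above $n^2$ is at most $n^2\PP(\omega_0=n^2)$, which tends to zero. By Chebyshev's inequality, $d_n\ge c'n/\log n$ with probability tending to one. Hence this inequality holds almost surely for infinitely many $n$.

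Put $\delta_i=n^{-\theta'}$ if $n$ is the first time with $\omega_{-n}=i$, and $\delta_i=0$ if there is no such time. Then $\sum_i\delta_i^{1/\theta}\ge d_nn^{-\theta'/\theta}$ for all $n$, so the sum diverges. By Lemma~\ref{lem:nonshy}, the set of $x$ with $|x_{\omega_{-n}}|<n^{-\theta'}$ for infinitely many $n$ is not shy. Remove the shy set of vectors that have a zero coordinate, and apply \eqref{eq:AB} and Lemma~\ref{lem:graph}.
\end{proof}

In Theorem~\ref{thm:main}, as in \cite{NoeHil}, the trajectory is chosen before the input. In infinite dimensions this order is essential, even for $q=2$.

\begin{proposition}[No universal input]\label{prop:universal}
In example (A), every $x\ne0$ satisfies $\limsup_{n\to\infty}D_1(n)=1$ for almost every $\omega$.
\end{proposition}

\begin{proof}
At most $\|x\|^qe^{2qn}$ coordinates of $x$ exceed $e^{-2n}$ in modulus. Since $\PP(\omega_0=i)$ is decreasing,
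\[
\PP(|x_{\omega_{-n}}|\le e^{-2n})\ge\PP(\omega_0>2+\|x\|^qe^{2qn})\ge c/n .
\]
The events on the left are independent, so almost surely infinitely many occur. Along these times, the distance of the output from $Y_1(0)$ tends to one. Finally, $D_1\le1$ always.
\end{proof}

\begin{remark}\label{rem:density}
For fixed inputs the failure is confined to sparse times. Suppose, in the setting of \cite{GTQ}, that each $W_j$ is a complement of $V_{j+1}(\omega)$ for almost every $\omega$. By Fubini's theorem, this holds almost surely for independent samples from a law that vanishes on closed hyperplanes, such as a nondegenerate Gaussian. Birkhoff's theorem then shows that, for almost every $\omega$, \eqref{eq:trans} holds on a set of times of density one. The proof of the upper bound in \eqref{eq:main} uses \eqref{eq:trans} only at $n=n_1$. So that bound remains valid for large $n_1$ in this set.
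\end{remark}

Two Euclidean examples concern the factor $h$. In both, $p=2$ and $V_3=\{0\}$, so $\alpha_2=0$. Also, $\beta_2(n)$ is comparable to $e^{-n}$.

\begin{proposition}[The backward factor]
\begin{enumerate}
\item[(a)] There is a system on $\R^2$ with simple exponents such that, for almost every $\omega$ and a set of inputs of positive measure, $D_2(n_1,n_2)\le C\beta_2(n_2)/n_2$ for infinitely many $n_2$ and all large $n_1$.
\item[(b)] There is a system on $\R^3$ with $m_1=2$ such that, for almost every $\omega$ and almost every input, $\liminf_{n_1\to\infty}D_2(n_1,n_2)\le Ce^{-\sqrt{n_2}}\beta_2(n_2)$ for infinitely many $n_2$.
\end{enumerate}
\end{proposition}

Thus the power of $n_2$ in case (iii) cannot be lowered, and for multiple exponents $h$ cannot be a polynomial in $n_2$ alone.

\begin{proof}
(a) Let $\omega_0$ be uniform on $[-1,1]$, $G(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\Lambda=\diag(1,e^{-1})$. Then $Y_1(n)=\R(1,0)$ and $Y_2(n)=\R(\omega_n,1)$. All determinants are positive. So for almost every positively oriented pair $x$, the basis $(u_1,u_2)$ is, up to a common sign, the standard basis plus $O(\eta)$. With $t=r_{12}/r_{22}$ we obtain
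\[
D_2(n_1,n_2)\le Ce^{-n_2}(|t-\omega_{n_2}|+\eta).
\]
By the second Borel--Cantelli lemma and Fubini's theorem, for almost every $\omega$ and almost every $t\in(-1,1)$ we have $|t-\omega_n|<1/n$ infinitely often. Now use \eqref{eq:eta}.

(b) Let $\omega_0=(g_0,\phi_0)$ have independent components, with $\phi_0$ a uniform angle and $\PP(\log g_0>t)=t^{-2}$ for $t\ge1$. Let $\mathrm{Rot}_\phi$ be the rotation about the third axis, and set
\[
G(g,\phi)=\diag(1,g,1)\mathrm{Rot}_\phi,\qquad\Lambda=\diag(1,1,e^{-1}).
\]
Then $Y_1$ is the horizontal plane and $Y_2$ is the third axis.

Fix $n_2$ and a generic $x$, and let $n_1\to\infty$. The horizontal components of $G(\omega_{-n_1})^{-1}x_1$ have independent uniform directions, which are almost surely dense in the circle. The vectors $u_1,u_2$ approach the horizontal plane. The orientation of their horizontal components and that of $(u_1,u_2,u_3)$ do not depend on $n_1$. Hence the limit points of $y_3$ fill a circle around the third axis. One of them is $(0,v,s)$ with $|v|=|(r_{13},r_{23})|$ and $|s|=|r_{33}|$. Since $G(\omega_{n_2})^{-1}$ contracts the second axis by the factor $1/g_{n_2}$,
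\[
\liminf_{n_1\to\infty}D_2(n_1,n_2)\le Ce^{-n_2}/g_{n_2}
\]
for large $n_2$. By the second Borel--Cantelli lemma, $\log g_n>\sqrt n$ infinitely often. Fubini's theorem allows us to choose $\omega$ before $x$.
\end{proof}

\section{Conclusions}

Ginelli's algorithm converges in all real Banach spaces, and its error separates into a forward part and a backward part that do not cancel. Each part is governed by one of the two adjacent spectral gaps. By \eqref{eq:exact}, if both gaps are finite, a fixed total runtime is asymptotically best divided in the ratio
\[
n_1:n_2=(\lambda_{j-1}-\lambda_j):(\lambda_j-\lambda_{j+1}).
\]

Theorem~\ref{thm:main} also locates the subexponential prefactors. Apart from polynomial factors, they are contained in $\alpha_j$ and $\beta_j$, and so belong to the trajectory rather than to the input. For a simple exponent, \eqref{eq:alphabounds} identifies $\alpha_j$ with a ratio of finite-time growth factors, up to the norms of two projections. We have not optimized the logarithms in $\rho$, and we do not claim that the factor $h$ in case (i) is optimal.

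Proposition~\ref{prop:universal} shows that, in infinite dimensions, no fixed law for the initial vectors guarantees convergence along all runtimes. Remark~\ref{rem:density} gives a substitute that covers Gaussian samples. Our results assume discrete time and exact arithmetic. The effect of replacing the operators by finite-dimensional approximations is not addressed here.

\end{document}
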